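\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{nt}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\def\E{{\rm E}}\def\ESp{{\rm ESp}}\def\Sp{{\rm Sp}}\def\GL{{\rm GL}}
\def\M{{\rm M}}\def\Sym{{\rm S}}\def\ETrans{{\rm ETrans}}
\def\tr{\mathop{\rm tr}}\def\dlog{\mathop{\rm dlog}}
\def\la{\langle}\def\ra{\rangle}
\def\gm{\mathfrak m}\def\gh{\mathfrak h}\def\gd{\mathfrak d}
\def\gc{\mathfrak c}\def\gb{\mathfrak b}
\def\PP{\mathbb P}\def\CC{\mathbb C}\def\KK{\mathcal K}
\def\done{\hfill$\square$\medskip}

\begin{document}
\title{Linear and Symplectic Orbits of Arbitrary Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\it Mathematics Subject Classification: 13C10, 15A63, 19B14, 20G35}\end{center}
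\begin{center}{\it Key words: order ideal, transvections, relative elementary symplectic group}\end{center}

{\small Abstract: The relative elementary linear and symplectic orbits of an arbitrary element of a symplectic module of rank $m\ge4$ are compared over an arbitrary commutative ring. If the order ideal of the element is locally generated by fewer than $m$ elements, the orbits agree exactly when an explicit module, a relative exterior square, vanishes. The bound on the number of generators is sharp for every $m$. The orbits agree relative to all ideals if and only if the order ideal is locally principal. In particular they always agree for unimodular elements.}

\section{\large Introduction}

Let $R$ be a commutative ring, $I$ an ideal, and $Q=\mathbb H(R)\perp P$ a symplectic module of rank $m\ge4$. This paper is concerned with two questions about the equality
\begin{equation}\tag{$*$}
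v\,\ETrans(Q,IQ)=v\,\ETrans_{\Sp}(Q,IQ)
\end{equation}
of the elementary linear and elementary symplectic orbits of $v\in Q$. The first is to find the elements $v$, unimodular or not, for which it holds. The second is to find what part the prime $2$ plays.

For the row $(1,0,\dots,0)$ and $I=R$ the equality goes back to Vaserstein (\cite{SV}, \S5). Chattopadhyay and Rao treated unimodular rows in \cite{CR1}, and other alternating forms in \cite{CR3}. In (\cite{CR2}, Theorem 6.1) they proved $(*)$ when $2R=R$, the element $v$ is unimodular and congruent to $(1,0,0)$ modulo $I$, and the form satisfies a local condition. For free modules with the standard form, Gupta removed the hypothesis $2R=R$ (\cite{G}, Theorem 1.1), by an argument which does not need the congruence either. Syed has a version of Vaserstein's lemma for projective modules (\cite{Sy}, Lemma 2.8). All these results are about unimodular elements.

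Let $J=\la v,Q\ra$ be the order ideal of $v$. It is locally generated by $m$ elements, and $v$ is unimodular when $J=R$. Put
\[
\Lambda(I,J)=(IJ\otimes_RJ)\big/\big(ax\otimes x: a\in I,\ x\in J\big).
\]
With no hypothesis on $R$ or on the form, we prove the following.
\begin{itemize}
\item If $(*)$ holds then $\Lambda(I,J)=0$. The converse is true when $J$ is locally generated by fewer than $m$ elements (see Theorem \ref{main}).
\item If $I$ is locally principal, for instance $I=R$, then $(*)$ holds if and only if $IJ$ is locally principal. It holds for all $I$ if and only if $J$ is locally principal (see Corollary \ref{principal}). The case $J=R$ contains the theorem of \cite{CR2}.
\item For \emph{every} $v$ and every ideal $\gc$, the equality holds for $I=\gc J^{m-1}$. If $2R=R$ it holds for $I=\gc J$. Neither exponent can be lowered (see Theorem \ref{levels} and Remark \ref{exponent}). So the prime $2$ is irrelevant for unimodular elements, but does matter in general.
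\item For every even $m\ge4$ there is an example with $\Lambda(I,J)=0$ in which $(*)$ fails (see Theorem \ref{counter}).
\end{itemize}
When $J$ needs all $m$ generators and $I$ is arbitrary we do not give a complete criterion. The last example shows that no local criterion exists in this case, since its two orbits agree over every localisation at a prime.

The condition $\Lambda(I,J)=0$ says that the two orbits agree to first order. In \S3 explicit identities give equality relative to a sufficiently small ideal. In \S4 we descend from $I$ to such an ideal by successive approximation. As in \cite{CR2}, projective modules are then reached by a Local Global Principle (\S5). The counterexample rests on a computation with Milnor $K$-sheaves, which is placed in the Appendix.

\section{\large Preliminaries}

Throughout, $m\ge4$ is even. Elements of $R^m$ are rows, with standard basis $e_1,\dots,e_m$, and $e_{ij}=e_i^te_j$. Automorphisms act on the right. We write $\M_m(I)$ for the matrices with entries in $I$, and $\Sym_m(I)$ for the symmetric ones among them. ``Locally'' means after localising at each maximal ideal.

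\begin{de}{\bf The Linear Groups:} $\E_m(R)$ is generated by the matrices $E_{ij}(a)=1+ae_{ij}$, $i\ne j$. The normal closure in it of those with $a\in I$ is $\E_m(R,I)$. The invertible matrices congruent to $1$ modulo $I$ form the group $\GL_m(R,I)$.
\end{de}

\begin{de}{\bf The Symplectic Groups:} Let $\psi=\sum_i(e_{2i-1,2i}-e_{2i,2i-1})$ and $\la x,y\ra=x\psi y^t$. Put $\Sp_m(R,I)=\{h\in\GL_m(R,I):h\psi h^t=\psi\}$. Let $\sigma$ interchange $2i-1$ and $2i$. Set $se_{i\sigma(i)}(a)=E_{i\sigma(i)}(a)$ and
\[
se_{ij}(a)=1+ae_{ij}-(-1)^{i+j}ae_{\sigma(j)\sigma(i)}\qquad(j\ne i,\sigma(i)).
\]
These matrices generate $\ESp_m(R)$. The normal closure in it of those with $a\in I$ is $\ESp_m(R,I)$, a subgroup of $\E_m(R,I)$.
\end{de}

We quote three standard facts. See \cite{V} for the first two, and \cite{Kl}, \cite{A} for the third.

\begin{lem}\label{known}
{\rm(i)} $\E_m(R,I)$ is generated by the $E_{ji}(r)E_{ij}(a)E_{ji}(-r)$ with $r\in R$, $a\in I$.

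{\rm(ii)} $[\E_m(R),\GL_m(R,I)]\subseteq\E_m(R,I)$.

{\rm(iii)} Over a local ring, every symplectic module has a symplectic basis, and $\Sp_m(R,I)=\ESp_m(R,I)$.
\end{lem}

\begin{nt}
For elements $u,z$ of a symplectic module with $\la u,z\ra=0$, and $a\in R$, define
\[
wL(u,z)=w+\la w,u\ra z,\qquad w\tau_u(z,a)=w+\la w,u\ra z+\la w,z\ra u+a\la w,u\ra u .
\]
Then $\tau_u(z,a)$ is an isometry, $L(u,z)L(u,z')=L(u,z+z')$, and
\begin{align}
\tau_u(z,a)&=L(u,z)\,L(z,u)\,L(u,au)\quad\text{(the factors commute)},\label{factor}\\
\tau_u(z,a)\,\tau_u(z',a')&=\tau_u(z+z',\,a+a'+\la z,z'\ra).\label{add}
\end{align}
\end{nt}

\begin{lem}\label{inESp}
Let $a\in I$.

{\rm(i)} If $u=e_i$ and $z\in IR^m\cap u^\perp$, then $\tau_u(z,a)\in\ESp_m(R,I)$.

{\rm(ii)} If $z=e_k$, or $z=e_k+e_l$ with $k\neq l$, then $L(z,az)=1+a\psi z^tz$ lies in $\ESp_m(R,I)$.
\end{lem}

Proof: We have $\tau_u(0,a)=se_{\sigma(i)i}(\pm a)$, $\tau_u(au,0)=\tau_u(0,2a)$, and $\tau_u(ae_j,0)=se_{\sigma(i)j}(\pm a)$ for $j\ne i,\sigma(i)$. So (i) follows from (\ref{add}). This includes (ii) for $z=e_k$. The other case follows on conjugating by $se_{kl}(1)$, which sends $e_k$ to $e_k+e_l$. \done

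\begin{lem}\label{Lambda}
Let the entries of $v\in R^k$ generate $J$. Then
\[
\Lambda(I,J)\cong IJR^k/v\,\Sym_k(I).
\]
Hence $\Lambda(I,J)$ commutes with localisation. If it vanishes, so do $\Lambda(\gc I,J)$ for any ideal $\gc$, and $\Lambda(IB,JB)$ for any $R$-algebra $B$. Also $\Lambda(aR,J)\cong\bigwedge^2(aJ)$.
\end{lem}

Proof: The row $v$ defines a surjection $IJR^k=IJ\otimes R^k\to IJ\otimes J$. Its kernel is spanned by the rows $a(vz^t)y$ with $a\in I$, $z\in R^k$ and $vy^t=0$. Such a row equals $v\cdot a(z^ty+y^tz)$, so it lies in $v\,\Sym_k(I)$. Moreover $\Sym_k(I)$ is spanned by the matrices $az^tz$, and $v\cdot az^tz$ is sent to $ax\otimes x$, where $x=vz^t$. This gives the isomorphism. The other assertions follow from it, the last because $v\,\Sym_k(aR)=(av)\Sym_k(R)$. \done

We shall use that the set $\Sym_m(I)\psi=\psi\,\Sym_m(I)$ consists of matrices of trace zero.

\section{\large Parallel Rows}

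In this section we prove equality of orbits relative to certain small ideals. The use of the relations $\eta_ie_j-\eta_je_i$ is in the spirit of Suslin \cite{Su} and Kopeiko \cite{Ko}.

\begin{de}
A row $\eta$ is {\bf parallel} to $v$ if $\eta_iv_j=\eta_jv_i$ for all $i,j$. Equivalently, $\la\eta,z\ra\la v,z'\ra=\la\eta,z'\ra\la v,z\ra$ for all $z,z'$. In that case $\eta g$ is parallel to $vg$ for every matrix $g$.
\end{de}

\begin{pr}\label{deep}
Let $v\in R^m$, let $H$ be a module of rows parallel to $v$, and let $\gh$ be the ideal generated by their entries. Let $\gc$ be any ideal. Assume that either {\rm(a)} $I=\gc\gh^{m-1}$, or {\rm(b)} $2R=R$ and $I=\gc\gh$. Then $v\,\E_m(R,I)=v\,\ESp_m(R,I)$.
\end{pr}

Proof: Write $I=\gd\gh$, where $\gd=\gc\gh^{m-2}$ in case (a) and $\gd=\gc$ in case (b). Let $\sim$ denote equivalence under $\ESp_m(R,I)$. For invertible $g$, the pair $(vg,Hg)$ satisfies the hypotheses with the same $\gh$.

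{\it Step 1:} Fix a basis vector $u$. Let $w$ be any row, and $\eta\in\gh R^m$ a row parallel to it. Let $c\in\gd$ and $z,z'\in u^\perp$. We claim that $wL(u,y)\sim w$ for each of
\[
{\rm(A)}\ y=c\la\eta,z\ra z'-c\la\eta,z'\ra z,\qquad
{\rm(B)}\ y=c\la\eta,u\ra z,\qquad
{\rm(C)}\ y=c\la\eta,z\ra z,
\]
where in (C) the row $z$ is as in Lemma \ref{inESp}(ii). In (A) we have $\la w,y\ra=0$, so $wL(u,y)=w\tau_u(y,0)$. A row (B) is the sum of a row (A) and an element $au$ with $a\in I$, and $L(u,au)\in\ESp_m(R,I)$. In (C),
\[
wL(u,y)=w+c\la\eta,u\ra\la w,z\ra z=wL(z,c\la\eta,u\ra z).
\]
So the claim follows from Lemma \ref{inESp}.

{\it Step 2:} Let $N$ be the set of $y\in u^\perp$ such that $wL(u,ry)\sim w$ for all $r\in R$ and all $w=vL(u,x)$, $x\in u^\perp$. It is a submodule. Let $\eta\in H$. The row $\eta'=\eta+\la\eta,u\ra x$ is parallel to $vL(u,x)$, and $\la\eta',u\ra=\la\eta,u\ra$. By Step 1, $N$ therefore contains the rows (B) formed with $\eta$. A row (A) or (C) formed with $\eta$ differs by a row (B) from the same row formed with $\eta'$. So $N$ contains the rows (A) and (C) as well.

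Let $z,p$ be basis vectors in $u^\perp$. Use (A), and then (C) for $z$, for $p$ and, if they are distinct, for $z+p$. Modulo $N$ we get
\[
c\la\eta,z\ra p\equiv c\la\eta,p\ra z\equiv-c\la\eta,z\ra p\qquad(c\in\gd).
\]
If $c'\gh\subseteq\gd$ and $\eta,\zeta\in H$, then (A) and (C) also give
\[
c'\la\zeta,z\ra\la\eta,z\ra p\equiv c'\la\eta,p\ra\la\zeta,z\ra z\equiv0 .
\]
For a basis vector $z$ put $\gh_z=\la H,z\ra$ and $\gb_z=2\gd\gh_z+(\gd:\gh)\gh_z^2\subseteq I$. Let $u'$ be the one basis vector outside $u^\perp$. We have shown that
\begin{equation}\label{moves}
vL(u,ap)\sim v\quad\text{for }a\in\gd\gh_u+\gd\gh_p+\textstyle\sum_{z\ne u'}\gb_z .
\end{equation}

{\it Step 3:} Suppose $p\ne u$, so that $\la p,u'\ra=0$. Let $a$ be as in (\ref{moves}), let $a'\in\gb_{u'}$, and put $w=vL(u,ap)$. Replacing $H$ by $HL(u,ap)$ does not change $\gh_{u'}$. Apply (\ref{moves}) to $w$, with $u$ and $p$ interchanged. Together with (\ref{factor}) it gives
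\[
wL(u,a'p)=wL(p,-a'u)\,\tau_u(a'p,0)\sim w.
\]
Thus $vL(u,ap)\sim v$ for all $a\in\gd\gh_u+\gd\gh_p+\sum_z\gb_z$.

This ideal is $I$. In case (b) that is clear, since $\gh=\sum_z\gh_z$. In case (a), $I$ is a sum of ideals $\gc\gh_{z_1}\cdots\gh_{z_{m-1}}$. Either some $z_k$ is $u$ or $p$, or two of the $z_k$ coincide; and $\gc\gh^{m-3}\subseteq(\gd:\gh)$. Taking $u=e_{\sigma(i)}$ and $p=e_j$, we conclude that $vE_{ij}(a)\sim v$ for all $a\in I$ and $j\ne i,\sigma(i)$.

{\it Step 4:} Let $g=E_{ji}(r)E_{ij}(a)E_{ji}(-r)$ with $a\in I$. If $j=\sigma(i)$ then $g\in\ESp_m(R,I)$. Otherwise $\{i,j\}$ and $\{\sigma(i),\sigma(j)\}$ are disjoint, so $g=\gamma E_{ij}(a)\gamma^{-1}$ with $\gamma=se_{ji}(r)$. Since $\gamma$ normalises $\ESp_m(R,I)$, Step 3 for $v\gamma$ gives $vg\sim v$. The same holds for every row in $v\,\E_m(R)$, and Lemma \ref{known}(i) finishes the proof. \done

\section{\large The Free Case}

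In this section $v\in R^m$, and $J$ is the ideal generated by its entries. The first lemma is a form of the familiar principle that $K_2$ of a nilpotent ideal comes from $2\times2$ matrices (Dennis--Stein symbols). We give a direct proof.

\begin{lem}\label{K2}
$\E_m(R,I)\cap\GL_m(R,I^2)\subseteq\ESp_m(R,I)\,\E_m(R,I^2)$.
\end{lem}

Proof: Call the left side $Z$. By Lemma \ref{known}(ii), the group
\[
Z_0=(Z\cap\ESp_m(R,I))\,\E_m(R,I^2)
\]
is normal in $\E_m(R)$. Let $\Gamma=\E_m(R,I)/Z_0$. It suffices to show that the homomorphism $\lambda:\Gamma\to\M_m(I/I^2)$, $g\mapsto g-1$, is injective.

Let $G_{ij}$ be the copy of $\E_2(R,I)$ in the rows and columns $i,j$, and $\Gamma_{ij}$ its image in $\Gamma$. These images generate $\Gamma$, by Lemma \ref{known}(i). Each $G_{ij}$ is conjugate under $\E_m(R)$ to $G_{12}\subseteq\ESp_m(R,I)$, so $G_{ij}\cap Z\subseteq Z_0$. Hence $\lambda$ is injective on $\Gamma_{ij}$. As its values have trace zero, $\Gamma_{ij}$ is an abelian group generated by the classes of $E_{ij}(a)$, $E_{ji}(a)$ and
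\[
d_{ij}(a)=E_{ji}(1)E_{ij}(-a)E_{ji}(-1)=1+a(e_i+e_j)^t(e_i-e_j),\qquad a\in I .
\]
Let $b\in I$. If $\{k,l\}\ne\{i,j\}$, the commutator of $E_{kl}(b)$ with an element of $G_{ij}$ is a product of at most two elementary generators with parameters in $I^2$. So $E_{kl}(b)$ is central in $\Gamma$. The centre is stable under $\E_m(R)$, and therefore $\Gamma$ is abelian.

For distinct $i,j,k$ put $x=e_i+e_j+e_k$ and
\[
t_{ij}=1+ax^t(e_i-e_j)=d_{ij}(a)E_{ki}(a)E_{kj}(-a).
\]
Define $t_{jk}$ and $t_{ik}$ likewise, with the same $x$. Then $t_{ij}t_{jk}=t_{ik}$. Thus $d_{ij}(a)d_{jk}(a)=d_{ik}(a)$ modulo the subgroup generated by the $E_{pq}(b)$, $b\in I$. It follows that each element of $\Gamma$ has the form $\prod_{k\ne l}E_{kl}(a_{kl})\prod_{i<m}d_{im}(a_i)$. If $\lambda$ kills it, the diagonal shows that all $a_i\in I^2$, and then all $a_{kl}\in I^2$. So the element is trivial. \done

\begin{lem}\label{step}
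Suppose that $\Lambda(I,J)=0$, and that $I$ kills the last entry of $v\gamma$ for some $\gamma\in\E_m(R)$. Then
\[
v\,\E_m(R,I)\subseteq v\,\ESp_m(R,I)\,\E_m(R,I^2).
\]
\end{lem}

Proof: Congruences are modulo $I^2$. Let $\kappa\in\M_m(I)$ satisfy $v\kappa=0$ and $\tr\kappa=0$. We first find $s\in\E_m(R,I)$ with $vs=v$ and $s\equiv1+\kappa$. For this we may conjugate by $\gamma$ and assume $Iv_m=0$.

The rows $\phi_j=e_j+e_m$ $(j<m)$ and $\phi_m=e_m$ form a basis. So $\kappa=\sum k_j\phi_j$, with columns $k_j$ over $I$ such that $vk_j=0$. Put $c_j=\phi_jk_j\in I$. Then $\sum c_j=\tr\kappa=0$, and
\[
\kappa=\sum_j(k_j-c_je_m^t)\phi_j+e_m^t\sum_jc_j\phi_j .
\]
Each of these $m+1$ terms $\kappa'$ satisfies $v\kappa'=0$. Also $1+\kappa'\in\E_m(R,I)$. Indeed, for the last term it is $\prod_{j<m}E_{mj}(c_j)$. For the others it is conjugate under $\E_m(R)$ to a product of matrices $E_{im}(a)$, $a\in I$, because $\phi_j\in e_m\E_m(R)$ and $\phi_j(k_j-c_je_m^t)=0$. We take $s$ to be the product of the $1+\kappa'$.

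Now let $g\in\E_m(R,I)$. As $\det g=1$, we have $g\equiv1+X$ with $X\in\M_m(I)$ of trace zero. By Lemma \ref{Lambda}, $vX=vY$ for some $Y\in\Sym_m(I)\psi$. Choose $s$ as above for $\kappa=X-Y$. The matrices $a\psi z^tz$ of Lemma \ref{inESp}(ii) generate $\Sym_m(I)\psi$ additively, so some $h\in\ESp_m(R,I)$ has $h\equiv1+Y$. Then $vg=vh\cdot(h^{-1}s^{-1}g)$, and Lemma \ref{K2} applies to the last factor. \done

\begin{lem}\label{minors}
Suppose that $\Lambda(I,J)=0$.

{\rm(i)} Every alternating matrix over $I$ is $\kappa-\kappa^t$ for some $\kappa\in\M_m(I)$ with $v\kappa=0$.

{\rm(ii)} The ideal generated by the entries of all rows parallel to $v$ contains $I^{m-1}$.
\end{lem}

Proof: (i) Write the matrix as $X-X^t$ with $X\in\M_m(I)$. Choose $S\in\Sym_m(I)$ with $vX=vS$, and take $\kappa=X-S$.

(ii) Let $F$ be the module of columns and $K=\{k\in F:vk=0\}$. By (i), $I\bigwedge^2F\subseteq K\wedge F$. Using this $m-1$ times we get
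\[
I^{m-1}\textstyle\bigwedge^mF\subseteq K\wedge\dots\wedge K\wedge F.
\]
So $I^{m-1}$ lies in the ideal generated by the entries of the rows $\eta$ defined by $\eta z=\det(k_1,\dots,k_{m-1},z)$, with $k_i\in K$. By Cramer's rule, $(\eta z)z'-(\eta z')z\in\sum Rk_i$ for all $z,z'\in F$. Multiplying by $v$ shows that $\eta$ is parallel to $v$. \done

\begin{pr}\label{free}
Under the hypotheses of Lemma \ref{step}, we have $v\,\E_m(R,I)=v\,\ESp_m(R,I)$.
\end{pr}

Proof: The hypotheses persist when $v$ is replaced by a row in $v\,\E_m(R)$, and $I$ by a positive power of $I$. Repeated use of Lemma \ref{step} therefore gives
\[
v\,\E_m(R,I)\subseteq v\,\ESp_m(R,I)\,\E_m(R,I^r),\qquad r=(m-1)^2+1 .
\]
Let $w\in v\,\ESp_m(R,I)$, and let $\gh$ be generated by the entries of all rows parallel to $w$. By Lemma \ref{minors}(ii), $I^r\subseteq I\gh^{m-1}\subseteq I$. So Proposition \ref{deep}(a) gives $w\,\E_m(R,I^r)\subseteq w\,\ESp_m(R,I)$. \done

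Over a local ring the condition on the last entry can be dropped.

\begin{pr}\label{local}
If $R$ is local and $\Lambda(I,J)=0$, then $v\,\E_m(R,I)=v\,\ESp_m(R,I)$.
\end{pr}

Proof: If $I=R$ then $\bigwedge^2J=0$. So $J$ is generated by one entry of $v$, and Proposition \ref{free} applies. Let $I\ne R$ and $g\in\E_m(R,I)$. Write $g\psi g^t-\psi=\kappa-\kappa^t$ as in Lemma \ref{minors}(i), and let $k_j$ be the columns of $\kappa$. The matrices
\[
\omega_j=\psi+\sum_{i\le j}(k_ie_i-e_i^tk_i^t),\qquad s_j=1+k_je_j\omega_{j-1}^{-1}
\]
are invertible, since they are so modulo $I$. They satisfy $vs_j=v$ and $s_j\omega_{j-1}s_j^t=\omega_j$. Hence $h=(s_m\cdots s_1)^{-1}g$ lies in $\Sp_m(R,I)=\ESp_m(R,I)$, and $vh=vg$. \done

\section{\large Local Global Principle for Transvection Groups}

A symplectic module is a finitely generated projective module with a non-degenerate alternating form. From here on $Q=\mathbb H(R)\perp P$ is a symplectic module of rank $m$. We write $\mathbb H(R)=Re_1\oplus Re_2$ with $\la e_1,e_2\ra=1$, and $Q'=Re_2\oplus P$. The following groups, due to Bass, are those of \cite{CR2}.

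\begin{de}
The {\bf elementary transvections} of $Q=Re_1\oplus Q'$ are
\[
E_x:(a,y)\mapsto(a,y+ax),\qquad E^*_\phi:(a,y)\mapsto(a+\phi(y),y),
\]
with $x\in Q'$ and $\phi\in Q'^*$. They generate $\ETrans(Q)$. The normal closure of those with $x\in IQ'$, $\phi\in IQ'^*$ is $\ETrans(Q,IQ)$.

The {\bf elementary symplectic transvections} are the $\tau_u(q,a)$ with $u\in\{e_1,e_2\}$, $q\in P$ and $a\in R$. They generate $\ETrans_{\Sp}(Q)$. The normal closure of those with $q\in IP$, $a\in I$ is $\ETrans_{\Sp}(Q,IQ)$.
\end{de}

\begin{lem}\label{contain}
$\ETrans_{\Sp}(Q,IQ)\subseteq\ETrans(Q,IQ)$.
\end{lem}

Proof: If $\phi(x)=0$, then $[E^*_\phi,E_x]$ sends $(a,y)$ to $(a,y+\phi(y)x)$. Each of the three factors (\ref{factor}) of an elementary symplectic transvection $\tau_u(q,a)$ is an elementary transvection or such a commutator. It lies in $\ETrans(Q,IQ)$ when $q\in IP$ and $a\in I$. \done

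For a maximal ideal $\gm$, we extend $e_1,e_2$ by a symplectic basis of $P_\gm$, and so identify $Q_\gm$ with $(R_\gm^m,\psi)$. The next two lemmas follow the method of Quillen and Suslin; compare \cite{BBR}, \cite{PS} and (\cite{CR2}, \S5). We include proofs since $2$ is not assumed invertible. The device of replacing elements of $I$ by variables is used in (\cite{G}, \S3).

\begin{lem}\label{dilation}
Let $X$ be a finite set of variables, and let $\beta(T)\in\ESp_m(R_\gm[X,T])$ with $\beta(0)=1$. Then for some $s\in R\setminus\gm$ there is $\beta^*(T)\in\ETrans_{\Sp}(Q[X,T])$, with $\beta^*(0)=1$, whose localisation is $\beta(sT)$.
\end{lem}

Proof: Let $Y$ be a new variable. Let $\Gamma_r$ be generated by the $se_{ij}(Y^rc)$ with $c\in R_\gm[X,T,Y]$. The $se_{ij}$ are the root elements of the symplectic group. For $j\ne i,\sigma(i)$ we have
\begin{align}
[se_{ij}(b),se_{j\sigma(j)}(c)]&=se_{i\sigma(j)}(\pm bc)\,se_{i\sigma(i)}(\pm b^2c),\label{C2}\\
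[se_{i1}(b),se_{1j}(c)]&=se_{ij}(bc)\qquad(i,j\ge3).\label{A2}
\end{align}
Formula (\ref{C2}) with $b=Y^r$ expresses any generator of $\Gamma_{3r}$, long or short, through generators of $\Gamma_r$ belonging to other roots. By Chevalley's commutator formula, a generator of $\Gamma_r$ stays in $\Gamma_r$ when conjugated by an element of a non-opposite root subgroup. Hence every root element conjugates $\Gamma_{3r}$ into $\Gamma_r$.

Since $\beta(0)=1$, the matrix $\beta(T)$ is a product of elements $\gamma\,se_{ij}(Tc)\gamma^{-1}$ with $\gamma\in\ESp_m(R_\gm[X])$. So $\beta(Y^NT)\in\Gamma_3$ for large $N$. By (\ref{A2}), and (\ref{C2}) with $j=1$, it is a product of matrices $se_{ij}(Yc)$ in which $i$ or $j$ lies in $\{1,2\}$. These have the form $\tau_u(Yq,Ya)$, with $u\in\{e_1,e_2\}$ and $q\in P_\gm[X,T,Y]$. Substitute for $Y$ a common denominator $s_0$ of the coefficients of all the $q$ and $a$. Each factor then lifts to an elementary symplectic transvection of $Q[X,T]$. If $\beta'(T)$ is the product of the lifts, take $s=s_0^N$ and $\beta^*(T)=\beta'(T)\beta'(0)^{-1}$. \done

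\begin{lem}\label{LG}
Let $v\in Q$. Suppose that $v\,\E_m(B,IB)=v\,\ESp_m(B,IB)$ for $B=R_\gm[T]$, for every maximal ideal $\gm$. Then $(*)$ holds.
\end{lem}

Proof: Let $\sim$ denote equivalence under $\ETrans_{\Sp}(Q,IQ)$. By Lemma \ref{contain} it suffices to show $vg\sim v$ for $g\in\ETrans(Q,IQ)$. In an expression of $g$ as a product of conjugates of relative generators, multiply the parameters of those generators by $T$. This gives $g(T)\in\ETrans(Q[T],IQ[T])$ with $g(0)=1$ and $g(1)=g$. Put $v(T)=vg(T)$. The set
\[
\mathfrak s=\{s\in R: v(x+sy)\sim v(x)\text{ for all }x,y\in R\}
\]
is an ideal, and it is enough to show that it lies in no maximal ideal $\gm$.

Over $B=R_\gm[T]$ we have $g(T)\in\E_m(B,IB)$. So $v(T)=v\alpha(T)$ with $\alpha(T)\in\ESp_m(B,IB)$. An expression for $\alpha(T)$ involves finitely many elements $a=(a_1,\dots,a_r)$ of $I$. Replacing them by variables $Z$, we get $\tilde\alpha(T,Z)\in\ESp_m(B[Z])$ with $\tilde\alpha(T,a)=\alpha(T)$ and $\tilde\alpha(T,0)=1$. Apply Lemma \ref{dilation} to
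\[
\beta(X,T,Z)=\tilde\alpha(X,Z)^{-1}\tilde\alpha(X+T,Z)
\]
to get $s$ and $\beta^*$. Put $\delta(X,T)=\beta^*(X,T,a)\beta^*(X,T,0)^{-1}$.

By (\ref{add}), the class of $\tau_u(q,b)$ modulo $\ETrans_{\Sp}(Q,IQ)$ is unchanged when $q$ and $b$ are altered by elements of $IP$ and $I$. So $\delta(x,y)\in\ETrans_{\Sp}(Q,IQ)$ for all $x,y\in R$. The polynomial $v(X)\delta(X,T)-v(X+sT)$ is divisible by $T$ and localises to zero. It therefore vanishes after the substitution $T\mapsto s'T$, for some $s'\notin\gm$. Thus $ss'\in\mathfrak s\setminus\gm$. \done

\section{\large Equality of Orbits}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $R$ be a commutative ring, $I$ an ideal, and $Q=\mathbb H(R)\perp P$ a symplectic module of rank $m\ge4$. Let $v$ be any element of $Q$, with order ideal $J$.

{\rm(i)} If $v\,\ETrans(Q,IQ)=v\,\ETrans_{\Sp}(Q,IQ)$, then $\Lambda(I,J)=0$.

{\rm(ii)} The converse holds if, for every maximal ideal $\gm$, the image of $J_\gm$ in $R_\gm/{\rm Ann}(I_\gm)$ is generated by fewer than $m$ elements.
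\end{thm}

Proof: (i) Fix $\gm$, and put $V=\{X\in\M_m(I_\gm):vX\in v\,\Sym_m(I_\gm)\psi\}$. This is an $R_\gm$-module. By Lemma \ref{Lambda} we must show that $V=\M_m(I_\gm)$.

Let $1+N$ be a conjugate in $\ETrans(Q)$ of an elementary transvection, and let $a\in I$. Then $g=1+aN$ lies in $\ETrans(Q,IQ)$. So over $R_\gm$ we have $vg=vh$ for some $h\in\Sp_m(R_\gm,I_\gm)$. Write $h=g+\kappa$, so that $\kappa\in\M_m(I_\gm)$ and $v\kappa=0$. Write also $\psi=\nu-\nu^t$. Since $N$ is a column times a row, $N\psi N^t=0$. Hence
\[
0=h\psi h^t-\psi=S-S^t,\quad\text{where}\quad S=aN\psi+\kappa\psi g^t+\kappa\nu\kappa^t .
\]
Thus $S\in\Sym_m(I_\gm)$ and $vS=v(aN)\psi$, which shows that $aN\in V$.

The $R_\gm$-span of the matrices $N$ contains $e_{1j}$ and $e_{i1}$ for $i,j>1$. For a suitable unit $s$ it also contains
\[
E_{1j}(s)\,e_{i1}\,E_{1j}(-s)=e_{i1}+s(\delta_{ij}e_{11}-e_{ij})-s^2\delta_{ij}e_{1j}.
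\]
It follows that $V$ contains every matrix in $\M_m(I_\gm)$ of trace zero.

In particular, for $a\in I_\gm$ we may write $ae_{13}=Y+\kappa$ with $Y\in\Sym_m(I_\gm)\psi$ and $v\kappa=0$. Every such $Y$ has $Y_{13}+Y_{42}=0$. So the element $\kappa(e_{31}+e_{24})$ of $V$ has trace $\kappa_{13}+\kappa_{42}=a$. Therefore $V=\M_m(I_\gm)$.

(ii) Fix $\gm$. By Nakayama's lemma, one entry of $v\in R_\gm^m$ is a linear combination of the others modulo ${\rm Ann}(I_\gm)$. So $I_\gm$ kills the last entry of $v\gamma$ for some $\gamma\in\E_m(R_\gm)$. Proposition \ref{free} now applies over $R_\gm[T]$, and Lemma \ref{LG} gives the result. \done

\begin{cor}\label{principal}
Let $R$, $Q$, $v$, $J$ be as in Theorem \ref{main}.

{\rm(i)} If $I$ is locally principal, then $(*)$ holds if and only if $IJ$ is locally principal.

{\rm(ii)} The equality $(*)$ holds for every ideal $I$ if and only if $J$ is locally principal. In particular it holds for every $I$ when $v$ is unimodular.

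{\rm(iii)} For any $I$, the equality $(*)$ holds for $v$ regarded as an element of $Q\perp\mathbb H(R)$ if and only if $\Lambda(I,J)=0$.
\end{cor}

Proof: (i) If $I_\gm=(a)$ then $\Lambda(I,J)_\gm\cong\bigwedge^2(aJ_\gm)$, which vanishes exactly when $aJ_\gm$ is cyclic. The image of $J_\gm$ modulo ${\rm Ann}(a)$ is isomorphic to $aJ_\gm$, so the hypothesis of Theorem \ref{main}(ii) is then satisfied.

(ii) Necessity is (i) with $I=R$. If $J$ is locally principal, then $\Lambda(I,J)=0$ for all $I$, and Theorem \ref{main}(ii) applies.

(iii) The ideal $J$ is locally generated by $m<m+2$ elements. \done

For instance, a domain satisfies $(*)$ for all rows $v\in R^m$ and all $I$ exactly when it is a Pr\"ufer domain.

\begin{thm}\label{levels}
Let the order ideal $J$ of $v\in Q$ be locally generated by $\mu$ elements, where $1\le\mu\le m$. Let $\gc$ be any ideal. Then $(*)$ holds for $I=\gc J^{\mu-1}$. If $2R=R$, it also holds for $I=\gc J$.
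\end{thm}

Proof: For the second assertion, and for the first when $\mu=m$, apply Proposition \ref{deep} over $B=R_\gm[T]$ with $H=Bv$, and then Lemma \ref{LG}.

Let $\mu<m$. By Theorem \ref{main} and Lemma \ref{Lambda} it suffices to show that $\Lambda(J^{\mu-1},J)=0$ when $J$ is generated by the entries of $x=(x_1,\dots,x_\mu)$. Let $f$ be a monomial of degree $\mu$ in the $x_i$. We need $fe_j\in x\,\Sym_\mu(J^{\mu-1})$ for each $j$. If $x_j$ occurs in $f$, say $f=cx_j$, then $fe_j=x\cdot ce_{jj}$. Otherwise some $x_i$ occurs twice, say $f=cx_i^2$, and
\[
fe_j=x\cdot c\,\big(x_i(e_{ij}+e_{ji})-x_je_{ii}\big).
\]
In both cases the matrix lies in $\Sym_\mu(J^{\mu-1})$. \done

\begin{rmk}\label{exponent}
The exponents are optimal. Let $k$ be a field, $R=k[x_1,\dots,x_\mu]$ with $2\le\mu\le m$, and $v=(x_1,\dots,x_\mu,0,\dots,0)$. Then $(*)$ holds for $I=J^r$ if and only if
\[
r\ge1\quad({\rm char}\,k\ne2),\qquad\qquad r\ge\mu-1\quad({\rm char}\,k=2).
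\]
Indeed, $r=0$ is excluded by Corollary \ref{principal}(i). In characteristic $2$, multiplication induces a map $\Lambda(J^r,J)\to R/(x_1^2,\dots,x_\mu^2)$. For $r\le\mu-2$ it does not kill $x_1\cdots x_{r+1}\otimes x_{r+2}$, so Theorem \ref{main}(i) applies.
\end{rmk}

\section{\large Sharpness of the Bound on the Number of Generators}

Our last aim is to show that the hypothesis of Theorem \ref{main}(ii) cannot be removed. The example was suggested by Srinivas' discovery that $SK_1$ of the cone over a conic is non-zero \cite{Sr}. It depends on the following lemma, which is proved in the Appendix.

\begin{lem}\label{trace}
Let $C:\M_m(\CC)\to\M_m(\CC)$ be a polynomial map. Suppose that $x+(xy^t)\,x\,C(x^ty)\ne0$ for all $x,y\in\CC^m$ with $x\ne0$. Then $\tr C(0)=0$.
\end{lem}

\begin{thm}\label{counter}
For every even $m\ge4$ there are a finitely generated $\CC$-algebra $R$, an ideal $I$ and a row $v\in Q=(R^m,\psi)$ such that $\Lambda(I,J)=0$, while
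\[
v\,\ETrans(Q,IQ)\not\subseteq v\,\Sp_m(R,I).
\]
Thus $(*)$ fails, although $v\,\E_m(R_{\mathfrak p},I_{\mathfrak p})=v\,\ESp_m(R_{\mathfrak p},I_{\mathfrak p})$ for every prime $\mathfrak p$.
\end{thm}

Proof: Let $A$ be the polynomial ring over $\CC$ in the variables $u$ and $z_{ij}$, $1\le i,j\le m$. Put $t=\sum z_{ii}$ and $D=e_{11}+e_{22}$. Let $M$ be the $A$-module generated by the entries of $v=(v_1,\dots,v_m)$, subject to the relations
\[
z_{il}v_j=z_{jl}v_i\quad(\text{all }i,j,l),\qquad uv=t\,vD .
\]
Let $R=A\oplus M$ with $M^2=0$, and let $I$ be generated by $u$ and the $z_{ij}$. Then $J=M$.

For fixed $l$, the class of $z_{il}v_je_k$ modulo $v\,\Sym_m(I)$ is symmetric in $i,j$ and antisymmetric in $j,k$. It therefore equals its own negative, and so is zero. Since each $uv_j$ is $tv_j$ or $0$, Lemma \ref{Lambda} gives $\Lambda(I,J)=0$. The assertion about primes now follows from Proposition \ref{local}.

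Let $N=(e_1+e_3)^t(e_1-e_3)$, so that $\tr(DN)=1$, and let
\[
g=1+uN=E_{31}(1)E_{13}(-u)E_{31}(-1)\in\ETrans(Q,IQ).
\]
Suppose $vg=vh$ with $h\in\Sp_m(R,I)$. As $M^2=0$, we may replace $h$ by its image in $\Sp_m(A)$. The columns of $gh^{-1}-1$ are relations among the $v_i$. So
\begin{equation}\label{relation}
gh^{-1}=1+\kappa+(u-tD)C ,
\end{equation}
where $C\in\M_m(A)$ and the columns of $\kappa$ are $A$-linear combinations of the $z_{il}e_j^t-z_{jl}e_i^t$. Let $C_0$ be the constant term of $C$.

First put all $z_{ij}=0$. Then $h=1+uX+\cdots$ with $X\psi+\psi X^t=0$, whence $\tr(DX)=X_{11}+X_{22}=0$. The coefficient of $u$ in (\ref{relation}) gives $C_0=N-X$. So $\tr(DC_0)=1$.

Next put $u=0$ and $z_{ij}=x_iy_j$, with $x,y\in\CC^m$ and $x\neq0$. Then $x\kappa=0$, and so
\[
x-(xy^t)\,xDC=xgh^{-1}\ne0.
\]
Lemma \ref{trace} gives $\tr(DC_0)=0$, a contradiction. \done

\bigskip
\begin{center}{\bf\Large Appendix}\end{center}

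Here we prove Lemma \ref{trace}. All varieties are smooth over $\CC$, and cohomology is taken in the Zariski topology. Let $\KK$ be the sheaf of $m$-th Milnor $K$-groups. There is a natural map $\dlog:\KK\to\Omega^m$, given by $\{f_1,\dots,f_m\}\mapsto\bigwedge df_i/f_i$. We use homotopy invariance: if $X\to X'$ is a vector bundle, then $H^i(X',\KK)\to H^i(X,\KK)$ is bijective for all $i$. This follows from the Gersten resolution of $\KK$ \cite{Ke} and (\cite{Ro}, Proposition 8.6).

For a closed subvariety $\iota:Y\to X$, let $H(X,Y)$ be the $(m-1)$-st cohomology group of the kernel of the surjection $\KK_X\to\iota_*\KK_Y$. Put $\PP=\PP^{m-1}$. Homotopy invariance and the long exact sequence give
\begin{equation}\label{vanish}
H(X,Y)=0\quad\text{if $X$ is a vector bundle over $\PP$ and $Y$ is a subbundle.}
\end{equation}
Let $\mathcal N^*$ be the conormal bundle of $Y$. The conormal filtration of $\Omega^m_X|_Y$ gives a map from $\ker(\Omega^m_X\to\iota_*\Omega^m_Y)$ to $\iota_*(\mathcal N^*\otimes\Omega_Y^{m-1})$. For $f$ vanishing on $Y$, it sends $f\alpha+df\wedge\beta$ to $df\otimes\beta|_Y$. Composing with $\dlog$ we get a map
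\[
\partial:H(X,Y)\to H^{m-1}(Y,\mathcal N^*\otimes\Omega^{m-1}_Y),
\]
which is natural for morphisms of pairs.

\medskip
Proof of Lemma \ref{trace}:

{\it Step 1: A cohomology class.} Write the points of $\PP^{2m-1}$ as $(x:x')$. The open sets $U=\{x\ne0\}$ and $U'=\{x'\ne0\}$ cover it, and each is the total space of $\mathcal O(1)^m$ over $\PP$. Let $W=U\cap U'$, and let $\Delta\cong\PP$ be the section $\{(x:x)\}$.

Since $\dim\PP<m$, the groups $H^m(U,\KK)$ and $H^m(U',\KK)$ vanish. So the $m$-th cup power of the class of $\mathcal O(1)$ in $H^1(\PP^{2m-1},\mathcal O^*)$ is the Mayer--Vietoris boundary of some $c\in H^{m-1}(W,\KK)$.

The Segre embedding of $\PP\times\PP^1$ restricts to the map $j:\PP\times\mathbb G_m\to W$, $(x,\lambda)\mapsto(x:\lambda x)$. By naturality, the Mayer--Vietoris boundary of $\dlog j^*c$ is $\pm c_1(\mathcal O(1,1))^m$, which is non-zero in $H^m(\PP\times\PP^1,\Omega^m)$. Now
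\[
H^{m-1}(\PP\times\mathbb G_m,\Omega^m)=H^{m-1}(\PP,\Omega^{m-1})\otimes\CC[\lambda^{\pm1}]\,d\lambda\cong\CC[\lambda^{\pm1}]\,d\lambda .
\]
Hence $\dlog j^*c=\theta(\lambda)\,d\lambda$ with $\theta\ne0$. After pulling $c$ back by a suitable automorphism $(x:x')\mapsto(x:\lambda_0x')$ of $W$, we may assume $\theta(1)\ne0$.

Subtract from $c$ the pull-back of $c|_\Delta$ along the projection $W\to\PP$. This does not change $\dlog c$, because $\Omega^m_\PP=0$. Now $c|_\Delta=0$, so $c$ lifts to some $\tilde c\in H(W,\Delta)$.

{\it Step 2: A linear form.} The normal bundle of $\Delta$ is $\mathcal O(1)^m$. Its sections are the maps $x\mapsto xC_0$ with $C_0\in\M_m(\CC)$. Pairing them with $\partial\tilde c$ defines a linear form
\[
\ell:\M_m(\CC)\to H^{m-1}(\PP,\Omega^{m-1})\cong\CC .
\]
Suppose we are given a variety $X$ over $\PP$, a function $t$ defining a smooth divisor $Y$, and a section $\PP\to Y$. Let $C:X\to\M_m(\CC)$ be a morphism with constant value $C_0$ on the section. Suppose that $F=(x:x+t\,xC)$ takes values in $W$. Then $F$ is a morphism of pairs $(X,Y)\to(W,\Delta)$. It maps the section identically onto $\Delta$, and its normal derivative there is $xC_0$. Write $\partial F^*\tilde c=dt\otimes\xi$. By naturality of $\partial$, the restriction of $\xi$ to the section is $\ell(C_0)$. In particular $\ell(C_0)=0$ whenever $H(X,Y)=0$.

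{\it Step 3: Three choices of $X$.} First take $X=\PP\times\mathbb G_m$, $t=\lambda-1$ and $C=1$. Then $F=j$, and $\ell(1)=\pm\theta(1)\ne0$.

Next take $X=\PP\times\mathbb A^1$, with coordinate $t$, and let $C$ be a constant nilpotent matrix. By (\ref{vanish}), $\ell(C)=0$. The nilpotent matrices span those of trace zero, so $\ell$ is a non-zero multiple of the trace.

Finally let $X$ be the variety of pairs $(x,y)$ with $x\ne0$, modulo $(x,y)\sim(\lambda x,\lambda^{-1}y)$. It is the total space of $\mathcal O(-1)^m$. The function $t=xy^t$ defines a subbundle $Y$, and we use the zero section. For the morphism $C(x^ty)$, the hypothesis of the lemma says that $F$ takes values in $W$. By (\ref{vanish}), $\ell(C(0))=0$. Hence $\tr C(0)=0$. \done

\begin{thebibliography}{99}\small
\bibitem{A} E. Abe, Chevalley groups over local rings, T\^ohoku Math. J. 21 (1969), 474--494.
\bibitem{BBR} A. Bak, R. Basu, R.A. Rao, Local-global principle for transvection groups, Proc. Amer. Math. Soc. 138 (2010), 1191--1204.
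\bibitem{CR1} P. Chattopadhyay, R.A. Rao, Elementary symplectic orbits and improved $K_1$-stability, J. K-Theory 7 (2011), 389--403.
\bibitem{CR2} P. Chattopadhyay, R.A. Rao, Equality of linear and symplectic orbits, J. Pure Appl. Algebra 219 (2015), 5363--5386; arXiv:1108.1288.
\bibitem{CR3} P. Chattopadhyay, R.A. Rao, Equality of elementary linear and symplectic orbits with respect to an alternating form, J. Algebra 451 (2016), 46--64.
\bibitem{G} A. Gupta, Optimal injective stability for the symplectic $K_1Sp$ group, J. Pure Appl. Algebra 219 (2015); arXiv:1511.09419.
\bibitem{Ke} M. Kerz, The Gersten conjecture for Milnor $K$-theory, Invent. Math. 175 (2009), 1--33.
\bibitem{Kl} W. Klingenberg, Symplectic groups over local rings, Amer. J. Math. 85 (1963), 232--240.
\bibitem{Ko} V.I. Kopeiko, The stabilization of symplectic groups over a polynomial ring, Math. USSR Sbornik 34 (1978), 655--669.
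\bibitem{PS} V. Petrov, A. Stavrova, Elementary subgroups of isotropic reductive groups, St. Petersburg Math. J. 20 (2009), 625--644.
\bibitem{Ro} M. Rost, Chow groups with coefficients, Doc. Math. 1 (1996), 319--393.
\bibitem{Sr} V. Srinivas, $K_1$ of the cone over a curve, J. Reine Angew. Math. 381 (1987), 37--50.
\bibitem{Su} A.A. Suslin, On the structure of the special linear group over polynomial rings, Math. USSR Izv. 11 (1977), 221--238.
\bibitem{SV} A.A. Suslin, L.N. Vaserstein, Serre's problem on projective modules over polynomial rings and algebraic $K$-theory, Math. USSR Izv. 10 (1976), 937--1001.
\bibitem{Sy} T. Syed, A generalized Vaserstein symbol, Ann. K-Theory 4 (2019); arXiv:1711.08210.
\bibitem{V} L.N. Vaserstein, On the normal subgroups of $GL_n$ over a ring, Lecture Notes in Math. 854, Springer, 1981, 456--465.
\end{thebibliography}
\end{document}
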